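# Sharp interpolation estimates and non-existence of bases for quasianalytic Roumieu spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere proved that the quasianalytic Roumieu spaces $\mathcal E_{\{\omega\}}(\Omega)$ satisfy the dual interpolation estimate for small theta. We determine exactly which interpolation inequalities of $(\Omega)$-type these spaces satisfy. The answer is governed by $\int_a^b\omega(t)t^{-2}dt$, and it goes strictly beyond the dual interpolation estimate whenever $\omega(t)=o(t)$. We also characterize the Denjoy–Carleman classes that satisfy the dual interpolation estimate. The sharp inequality implies that none of these quasianalytic spaces has a Schauder basis. This extends the theorem of Domański and Vogt on real analytic functions.

## 1. Introduction

Throughout, $\Omega\subseteq\mathbb R^d$ is a non-empty open set.

A *weight function* [BMT, D] is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$ and satisfies $\omega(2t)=O(\omega(t))$, $\omega(t)=O(t)$ and $\log t=o(\omega(t))$, with $\psi(x)=\omega(e^x)$ convex.

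A *weight sequence* is a log-convex sequence $\mathbf M=(M_p)$ with $M_0=1$, $M_{p+1}\le C^{p+1}M_p$ and $M_p\ge c^pp!$ for some $C,c>0$. We put $\mu_p=M_p/M_{p-1}$ and $\omega_{\mathbf M}(t)=\sup_p\log(t^p/M_p)$.

The corresponding Roumieu spaces are $\mathcal E_{\{\omega\}}(\Omega)$ and $\mathcal E_{\{\mathbf M\}}(\Omega)$; their definition is recalled in Section 2. They are *quasianalytic* if $\int_1^\infty\omega(t)t^{-2}dt=\infty$, with $\omega=\omega_{\mathbf M}$ in the second case. The case $\omega(t)\asymp t$ gives the space $\mathcal A(\Omega)$ of real analytic functions.

These are (PLS)-spaces, that is, limits $X=\varprojlim X_N$ of reduced spectra of (DFS)-spaces. Let $(\|\cdot\|^*_{N,n})_n$ be an increasing fundamental sequence of seminorms on $X_N'$. The *dual interpolation estimate for small theta* is the condition
$$
\begin{gathered}
\forall N\ \exists M\ge N\ \forall K\ge M\ \exists n\ \forall m\ge n\ \exists\theta_0\in(0,1)\ \forall\theta\in(0,\theta_0)\ \exists k\ge m,\ C\ \forall u\in X_N':\\
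\|u\|^*_{M,m}\le C\,(\|u\|^*_{N,n})^{\theta}(\|u\|^*_{K,k})^{1-\theta}.
\end{gathered}\tag{DIE}
$$

### Known results

* Bonet and Domański [BD] proved (DIE) for $\mathcal A(\Omega)$. They also proved it for quasianalytic $\mathcal E_{\{\omega\}}(\Omega)$ when $\Omega$ is convex and $\omega$ is equivalent to a subadditive weight.
* Debrouwere [D] proved (DIE) for all quasianalytic weight functions and all $\Omega$. To my knowledge this is the strongest estimate of this kind known for these spaces.
* Debrouwere and Vindas [DeV] showed that the quasianalytic spaces $\mathcal E_{\{\mathbf M\}}(\Omega)$ are ultrabornological. The theorem of [D] applies to such a space when it can also be defined by a weight function; see [BMM] for when this happens.
* Domański and Vogt [DoV] proved that $\mathcal A(\Omega)$ has no Schauder basis and that, for connected $\Omega$, its complemented Fréchet subspaces are finite-dimensional. I know of no such result for any larger quasianalytic Roumieu class.

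### New results

Let $\varphi:[1,\infty)\to[1,\infty)$ satisfy $\varphi(a)\ge a$. In analogy with the conditions $(\Omega_\varphi)$ of Vogt and Wagner for Fréchet spaces, we say that $X$ has $(P\Omega_\varphi)$ if
$$
\begin{gathered}
\forall N\ \exists M\ge N\ \forall K\ge M\ \exists n\ \forall m\ \exists k,C\ \forall a\ge1\ \forall u\in X_N':\\
\|u\|^*_{M,m}\le C\big(e^{-\varphi(a)}\|u\|^*_{N,n}+e^{a}\|u\|^*_{K,k}\big).
\end{gathered}
$$
All reduced spectra of (DFS)-spaces with limit $X$ are equivalent (Vogt; see [D, §2]). Hence $(P\Omega_\varphi)$, like (DIE), is a linear topological invariant.

Since $x^\theta y^{1-\theta}\le e^{-a(1-\theta)/\theta}x+e^ay$, (DIE) gives $(P\Omega_\varphi)$ for the linear functions $\varphi(a)=\lambda a$. Our main theorem finds all admissible $\varphi$.

**Theorem A.** *For every weight function $\omega$ and every $\Omega$, the space $\mathcal E_{\{\omega\}}(\Omega)$ has $(P\Omega_\varphi)$ if and only if*
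$$
\sup_{a\ge1}\int_a^{\varphi(a)}\frac{\omega(t)}{t^2}\,dt<\infty .
$$
*The same holds for $\mathcal E_{\{\mathbf M\}}(\Omega)$, with $\omega=\omega_{\mathbf M}$.*

If $\omega(t)=o(t)$, one may take $\varphi(a)=a\exp\big(1/\sup_{t\ge a}(\omega(t)/t)\big)$, so that $\varphi(a)/a\to\infty$. This does not follow from (DIE): the space $\mathcal A(\Omega)$ satisfies (DIE), but by Theorem A it admits only $\varphi(a)=O(a)$.

For example, if $\omega(t)\asymp t/(\log t)^s$ with $0\le s\le1$, the condition is that $\varphi(a)\le a\exp(C(1+\log a)^s)$ for some $C$. For $s=1$ every power $\varphi(a)=a^\lambda$, $\lambda\ge1$, is admissible.

The same method gives a necessary and sufficient condition for (DIE) itself (Theorem 5.1). That criterion contains the theorem of [D], without using the real analytic case as an input. It also yields the following.

**Theorem B.** *The space $\mathcal E_{\{\mathbf M\}}(\Omega)$ satisfies (DIE) if and only if there is $Q\in\mathbb N$ with $\mu_{Qp}\ge2\mu_p$ for all large $p$. There are quasianalytic weight sequences for which this fails.*

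The main application needs the sharp form of the estimate.

**Theorem C.** *Let $X$ be a quasianalytic space $\mathcal E_{\{\omega\}}(\Omega)$ or $\mathcal E_{\{\mathbf M\}}(\Omega)$.*

1. *$X$ has no Schauder basis.*
2. *If $\Omega$ has finitely many components, every complemented Fréchet subspace of $X$ is finite-dimensional.*

For non-quasianalytic $\omega$, Vogt's representation $\mathcal E_{\{\omega\}}(\Omega)\cong(\Lambda_1'(\alpha))^{\mathbb N}$, recalled in [D, §1], provides a basis. Thus **$\mathcal E_{\{\omega\}}(\Omega)$ has a Schauder basis if and only if $\omega$ is non-quasianalytic.**

### Method

Everything rests on an approximation theorem, Theorem 3.1. Like [D], it uses Hörmander's dyadic decomposition with frequency-dependent cut-off functions [H1]. The new ingredient is a two-parameter cut-off function for the whole block of low frequencies. The resulting rate exactly matches Bang's rate for propagation of smallness [B, NSV]. This gives both the sharpness in Theorem A and Theorem C. The idea of playing an $(\Omega)$-type inequality against a $(DN)$-type inequality to exclude bases is due to Domański and Vogt [DoV].

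## 2. A common setting

We write $|x|$ for the maximum norm on $\mathbb R^d$, $|\alpha|$ for the length of a multi-index, and $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. Constants $C$ may change from line to line.

### Weights

Fix log-convex sequences $W^n=(W^n_p)_{p\ge0}$, $n\ge1$, such that

* **(W1)** $W^n_0=1$ and $p^p\le W^n_p\le W^{n+1}_p$;
* **(W2)** for all $n$ and $L\ge1$ there are $k,C$ with $L^pW^n_{p+1}\le CW^k_p$ for all $p$.

The quotients $\mu^n_p=W^n_p/W^n_{p-1}$ are non-decreasing in $p$. Hence $\mu_p^n\ge p$ and $W^n_pW^n_q\le W^n_{p+q}$. Put
$$
\omega_n(t)=\sup_p\log\frac{t^p}{W^n_p}=\sum_{j\ge1}\log^+\frac t{\mu^n_j},\qquad \nu_n(t)=\#\{j\ge1:\mu_j^n\le t\}.
$$
The supremum is attained at $p=\nu_n(t)$. We have $\nu_n(t)\le t$ and $\omega_{n+1}(t)\le\omega_n(t)\le t$. Iterating (W2) gives
$$
\forall m,L,r\ \exists k,C\ \forall t\ge0:\qquad(1+t)^re^{\omega_k(Lt)}\le Ce^{\omega_m(t)}.\tag{2.1}
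$$

For $0\le a\le b$ define
$$
\Phi_n(a,b)=\int_a^b\frac{ds}{\mu^n_{\lceil s\rceil}} .
$$
For integers $a,b$ this equals $\sum_{a<j\le b}1/\mu_j^n$. Clearly
$$
\Phi_n(a,b)\le\min\{b-a,\log(b/a)\},\qquad\Phi_n(a+t,b+t)\le\Phi_n(a,b)\quad(t\ge0).\tag{2.2}
$$
Termwise integration gives
$$
\int_0^b\frac{\omega_n(t)}{t^2}dt=\Phi_n(0,\nu_n(b))-\frac{\nu_n(b)+\omega_n(b)}b.
$$
Moreover $\Phi_n(\nu_n(b),b)\le1$, because $\mu^n_j>b$ for $j>\nu_n(b)$. So $\Phi_n(0,b)-\int_0^b\omega_n(t)t^{-2}dt$ lies in $[0,3]$. Therefore
$$
\Big|\Phi_n(a,b)-\int_a^b\frac{\omega_n(t)}{t^2}dt\Big|\le3,\qquad\text{and}\qquad\Phi_k\le\Phi_n+6\ \text{ for }k\ge n.\tag{2.3}
$$
We call $(W^n)$ *quasianalytic* if $\Phi_n(0,\infty)=\infty$ for all $n$.

*Weight functions.* Let $\omega(t)\le Bt$ with $B\ge1$, and put $H=eB$ and $\psi^*(y)=\sup_{x\ge0}(xy-\psi(x))$. Set
$$W^n_p=H^p\exp(\psi^*(np)/n).$$
Condition (W1) holds because $\psi^*(y)/y$ increases and $e^{\psi^*(p)}=\sup_{t>0}t^pe^{-\omega(t)}\ge(p/H)^p$. Condition (W2) is [HM, Lemma 2.6(b)], restated as [D, Lemma 3.1]. That lemma also shows that the factor $H^p$ does not change the space defined below. Using $\psi^{**}=\psi$ and rounding the exponent down to an integer, we get
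$$
\omega_n(t)\le\tfrac1n\,\omega(t/H)\le\omega_n(t)+\log^+t.\tag{2.4}
$$

*Weight sequences.* Set $W^n_p=(nH)^pM_p$ with $H=e/c$. Then (W1) and (W2) hold, and $\omega_n(t)=\omega_{\mathbf M}(t/(nH))$.

In both cases $\omega(t)/t$ is bounded, where $\omega=\omega_{\mathbf M}$ in the second. So (2.3) and a change of variables give, for each $n$ and uniformly in $a,b$,
$$
\Phi_n(a,b)=\frac1{nH}\int_a^b\frac{\omega(t)}{t^2}dt+O(1).\tag{2.5}
$$
In particular, the two notions of quasianalyticity agree.

### Spaces

For open $V$, let $\mathcal E_n(V)$ be the Banach space of all $f\in C^\infty(V)$ with
$$
\|f\|_{V,n}=\sup_\alpha\sup_V|\partial^\alpha f|/W^n_{|\alpha|}<\infty .
$$
The exponentials $\varepsilon_\xi(x)=e^{i\xi x}$ satisfy $\|\varepsilon_\xi\|_{V,n}=e^{\omega_n(|\xi|)}$.

Choose an exhaustion $\emptyset\ne V_1\Subset V_2\Subset\cdots$ of $\Omega$ by finite unions of open balls, such that $V_N\cap G$ is connected or empty for each component $G$ of $\Omega$. Write $\|\cdot\|_{N,n}=\|\cdot\|_{V_N,n}$. By (W2) and the Arzelà–Ascoli theorem, $Y_N=\varinjlim_n\mathcal E_n(V_N)$ is a (DFS)-space. Define
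$$X=\varprojlim_NY_N.$$
In the two examples, $X$ is $\mathcal E_{\{\omega\}}(\Omega)$ and $\mathcal E_{\{\mathbf M\}}(\Omega)$, respectively.

Let $X_N$ be the closure of $X|_{V_N}$ in $Y_N$. Then $(X_N)$ is a reduced spectrum of (DFS)-spaces with limit $X$, and $X_N'\subseteq X_{N+1}'\subseteq X'$. The sets
$$B_{N,n}=\{f\in X_N:\|f\|_{N,n}\le1\}$$
are closed and bounded in $X_N$, hence compact. Every bounded subset of $X_N$ lies in a multiple of one of them. We use the seminorms $\|u\|^*_{N,n}=\sup_{f\in B_{N,n}}|u(f)|$.

The space $X$ is complete. It is also nuclear, by Komatsu's argument [K, Theorem 2.6], which we recall. Extending from each ball and expanding in a Fourier series gives functionals $v_r$, with summable norms relative to the $C^{d+1}$-norm on $V_N$, such that $\sup_{V_N}|g|\le\sum_r|v_r(g)|$. Thus $\|f\|_{N,k}\le\sum_{\alpha,r}|v_r(\partial^\alpha f)|/W^k_{|\alpha|}$. By (W2), the inclusion $\mathcal E_n(V_N)\to\mathcal E_k(V_N)$ is therefore quasinuclear for large $k$. So each $Y_N$ is nuclear, and hence so is $X$.

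## 3. The approximation theorem

**Theorem 3.1.** *Let $V\Subset V'\Subset\mathbb R^d$ be open. There is $n$ such that for all $m,l$ and $A\ge0$ there are $k,C$ with the following property. If*
$$0\le a\le b<\infty,\qquad\Phi_l(a,b)\le A,\qquad\|f\|_{V',m}\le1,$$
*then there is $h\in\mathcal E_k(\mathbb R^d)$ with*
$$
\|f-h\|_{V,n}\le Ce^{-b},\qquad\|h\|_{\mathbb R^d,k}\le Ce^a.\tag{3.1}
$$
*Moreover, $h=(2\pi)^{-d}\int\hat h(\xi)\varepsilon_\xi\,d\xi$ with*
$$
|\hat h(\xi)|\le Ce^a(1+|\xi|)^{-d-1}e^{-\omega_k(|\xi|)}.\tag{3.2}
$$

Let $V^\delta$ be the open $\delta$-neighbourhood of $V$. Fix $\delta>0$ with $V^{4\delta}\Subset V'$. The first lemma uses the classical construction of cut-off functions by repeated convolution [H2, §§1.3–1.4].

**Lemma 3.2.** *There are $L_0,L_1\ge1$, depending only on $\delta$ and $d$, with the following property. For every finite, possibly empty, list of positive numbers $r_j$ with $\sum1/r_j\le1$ there is $\chi\in C_c^\infty(V')$ with $0\le\chi\le1$ and $\chi=1$ on $V^\delta$, such that the following hold for all $m$ and all $f$ with $\|f\|_{V',m}\le1$.*

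*(i) Suppose that for each $0\le q\le p$, some $q$ entries of the list have product at most $D\Lambda^qW^m_q$. Then*
$$|\xi|^p|\widehat{\chi f}(\xi)|\le\operatorname{vol}(V')\,D\,(1+L_0\Lambda)^pW^m_p.$$

*(ii) Let $t>0$ and $p=\nu_m(t/L_1)$. If the list contains $p$ entries equal to $2p$, then*
$$|\widehat{\chi f}(\xi)|\le\operatorname{vol}(V')\,e^{-\omega_m(t/L_1)}\qquad\text{for }|\xi|\ge t.$$

*Proof.* Take a smooth function with values in $[0,1]$ that equals $1$ on $V^{2\delta}$ and is supported in $V^{3\delta}$. Take also a non-negative mollifier supported in $\{|x|\le1\}$. Let $\chi$ be the convolution of the first function with the rescalings of the mollifier to the radii $\delta/r_j$.

Placing each derivative on a different mollifier gives $|\partial^\alpha\chi|\le L_0^{|\alpha|}\prod_{j\in S}r_j$ for any set $S$ of $|\alpha|$ indices. In case (i), Leibniz' rule gives
$$
|\partial_i^p(\chi f)|\le D\sum_q\binom pq(L_0\Lambda)^qW^m_qW^m_{p-q}\le D(1+L_0\Lambda)^pW^m_p
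$$
for each coordinate $i$. This proves (i).

For (ii), note that $(2p)^q\le e^p2^qq!\le e^p2^qW^m_q$. Put $L_1=e(1+2L_0)$. By (i), for $|\xi|\ge t$,
$$|\widehat{\chi f}(\xi)|\le\operatorname{vol}(V')(L_1/t)^pW^m_p=\operatorname{vol}(V')e^{-\omega_m(t/L_1)}.\qquad\square$$

For an integer $R\ge1$ define the entire function
$$
\kappa_R(z)=\prod_{i=1}^d\frac{\sin2Rz_i}{\pi z_i}\Big(\frac{\sin z_i}{z_i}\Big)^R .
$$
It is integrable on $\mathbb R^d$. In each variable, its Fourier transform is the convolution of $1_{[-2R,2R]}$ with $R$ copies of $\frac121_{[-1,1]}$. Hence $0\le\hat\kappa_R\le1$, with $\hat\kappa_R(\xi)=1$ for $|\xi|\le R$ and $\hat\kappa_R(\xi)=0$ for $|\xi|\ge3R$.

**Lemma 3.3.** *There are $n$ and $C,c>0$ such that $\|\kappa_R*w\|_{V,n}\le Ce^{-cR}\|w\|_{L^1}$ for all $R$ and all compactly supported $w\in L^1$ that vanish on $V^\delta$.*

*Proof.* The supremum of $|\sin x/x|$ over real $|x|\ge\delta/2$ is less than $1$, and the derivative of $\sin\zeta/\zeta$ is bounded on horizontal strips. So there are $c,\rho>0$ such that $|\sin\zeta/\zeta|\le e^{-3c}$ for $|\operatorname{Re}\zeta|\ge\delta/2$ and $|\operatorname{Im}\zeta|\le\rho$. Decrease $\rho$ so that $\rho\le\delta/2$ and $3d\rho\le c$.

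For all $\zeta$ we have $|\sin\zeta/\zeta|\le e^{|\operatorname{Im}\zeta|}$. Therefore
$$
|\kappa_R(z)|\le R^de^{3d\rho R-3cR}\le Ce^{-cR}\qquad(|\operatorname{Re}z|\ge\delta/2,\ |\operatorname{Im}z|\le\rho).
$$
Cauchy's estimates on polydiscs of radius $\rho$ give $|\partial^\alpha(\kappa_R*w)|\le C\alpha!\rho^{-|\alpha|}e^{-cR}\|w\|_{L^1}$ on $V$. Now use (W1) and (W2). $\square$

*Proof of Theorem 3.1.* Take $n,c$ from Lemma 3.3 and an integer $\lambda\ge1/c$. By (2.3) we may replace $m$ and $l$ by their maximum, at the cost of adding $6$ to $A$. We may also round $a$ and $b$ up, at the cost of adding $1$ to $A$. So assume that $a,b$ are integers and $\Phi_m(a,b)\le A$.

Put $R_j=2^j\lambda(b+1)$ and
$$\sigma_0=\kappa_{R_0},\qquad\sigma_j=\kappa_{R_j}-\kappa_{R_{j-1}}\quad(j\ge1).$$
Then $|\hat\sigma_j|\le1$. The function $\hat\sigma_0$ is supported in $\{|\xi|\le3R_0\}$. For $j\ge1$, $\hat\sigma_j$ is supported in $\{R_{j-1}\le|\xi|\le6R_{j-1}\}$. Each $\xi$ lies in at most four of these sets. Let
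$$L=\max\{1+L_0(1+A),\ 3\lambda,\ 6L_1\}.$$

*Low frequencies.* Let $\chi_0$ be the cut-off function of Lemma 3.2 for the list
$$
r_j=(1+A)a\quad(1\le j\le a),\qquad r_j=(1+A)\mu^m_j\quad(a<j\le b).
$$
This list is allowed because $\sum1/r_j\le(1+\Phi_m(a,b))/(1+A)\le1$.

For $q\le a$ we have $a^q\le e^aq!\le e^aW^m_q$. For $q>a$ we have $a^a\mu^m_{a+1}\cdots\mu^m_q\le W^m_q$. Thus $r_1\cdots r_q\le e^a(1+A)^qW^m_q$ for all $q\le b$. By Lemma 3.2(i),
$$
|\xi|^p|\widehat{\chi_0f}(\xi)|\le\operatorname{vol}(V')\,e^aL^pW^m_p
$$
for $p\le b$. On $\operatorname{supp}\hat\sigma_0$ this also holds for $p>b$, since there $|\xi|^p\le(3\lambda p)^p\le L^pW^m_p$. Taking the infimum over $p$, we obtain the case $j=0$ of
$$
|\widehat{\chi_jf}(\xi)|\le\operatorname{vol}(V')\,e^ae^{-\omega_m(|\xi|/L)}\qquad(\xi\in\operatorname{supp}\hat\sigma_j).\tag{3.3}
$$

*High frequencies.* For $j\ge1$ put $p_j=\nu_m(R_{j-1}/L_1)$. Let $\chi_j$ be the cut-off function for the list of $p_j$ entries equal to $2p_j$. Lemma 3.2(ii) with $t=R_{j-1}$ gives (3.3) for this $j$.

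*The approximant.* Define $h$ by
$$\hat h=\sum_{j\ge0}\hat\sigma_j\,\widehat{\chi_jf}.$$
By (3.3) and (2.1), the bound (3.2) holds with $k,C$ independent of $a,b,f$. It implies $\|h\|_{\mathbb R^d,k}\le Ce^a$.

By dominated convergence on the Fourier side, both $h=\sum_j\sigma_j*(\chi_jf)$ and $\chi_0f=\sum_j\sigma_j*(\chi_0f)$ converge uniformly. Hence, on $V$,
$$
f-h=\sum_{j\ge1}\sigma_j*\big((\chi_0-\chi_j)f\big).
$$
Each function $(\chi_0-\chi_j)f$ vanishes on $V^\delta$ and has $L^1$-norm at most $\operatorname{vol}(V')$. Lemma 3.3 gives
$$\|f-h\|_{V,n}\le C\sum_{j\ge0}e^{-cR_j}\le C\sum_{j\ge0}e^{-2^j(b+1)}\le Ce^{-b}.\qquad\square$$

Let $n(N)$ be the index $n$ given by Theorem 3.1 for $V_N\Subset V_{N+1}$.

**Corollary 3.4.** *For all $N,m,l,A$ there are $k,C$ such that*
$$
\|u\|^*_{N+1,m}\le C\big(e^{-b}\|u\|^*_{N,n(N)}+e^a\|u\|^*_{K,k}\big)\tag{3.4}
$$
*for all $K\ge N$, all $u\in X_N'$ and all $0\le a\le b<\infty$ with $\Phi_l(a,b)\le A$. Moreover, $X$ is barrelled.*

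*Proof.* For $f\in B_{N+1,m}$, the approximant satisfies $h|_\Omega\in X$, so $(f-h)|_{V_N}\in X_N$. Thus, after restriction to $V_N$,
$$B_{N+1,m}\subseteq C\big(e^{-b}B_{N,n(N)}+e^aB_{K,k}\big).$$
This gives (3.4).

With $a=b=0$ it also gives the condition
$$\forall N\ \exists M\ \forall K\ \exists n\ \forall m\ \exists k,C:\quad B_{M,m}\subseteq C(B_{N,n}+B_{K,k})\ \text{ in }X_N.$$
By a theorem of Vogt and Wengenroth [W, Theorems 3.2.18 and 3.3.4], the limit of a reduced spectrum of (DFS)-spaces with this property is ultrabornological, hence barrelled. $\square$

## 4. Sharpness and the proof of Theorem A

The next lemma is a form of Bang's inequality [B]; see also [NSV, §2].

**Lemma 4.1.** *Let $V$ be a finite union of open balls, and let $U\subseteq V$ be an open set that meets every component of $V$. There is $A_0\ge1$ such that for every $l$ there are $m\ge l$ and $C$ with*
$$
\|f\|_{V,m}\le Ce^{-a}\max\{\|f\|_{V,l},\ e^b\|f\|_{U,l}\}\qquad(f\in\mathcal E_l(V))
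$$
*whenever $0\le a\le b<\infty$ and either $\Phi_l(a,b)\ge A_0$ or $a=0$.*

*Proof.* The case $a=0$ is trivial. By homogeneity, assume that the maximum is at most $1$. Put
$$F_\alpha=e^{-|\alpha|}\partial^\alpha f/W^l_{|\alpha|},\qquad F=\sup_\alpha|F_\alpha|.$$
Then $F\le e^{-b}$ on $U$. Since $|F_\alpha|\le e^{-|\alpha|}$, for each integer $q\ge1$ we have
$$
S_q:=\max\{F,e^{-q}\}=\max\Big\{\max_{|\alpha|<q}|F_\alpha|,\ e^{-q}\Big\}.
$$
For $|\alpha|<q$ we have $|\partial_iF_\alpha|\le e\mu^l_qS_q$. Hence $\log S_q$ is Lipschitz with constant $ed\mu^l_q$ along polygonal paths in $V$ parametrized by length. So if $F\le e^{-q}$ at a point of such a path, then $F\le e^{-(q-1)}$ on the following piece of length $1/(ed\mu_q^l)$.

There is $\ell$ such that every point of $V$ can be reached from $U$ by a polygonal path in $V$ of length at most $\ell$. Put $A_0=ed\ell+2$. If $\Phi_l(a,b)\ge A_0$, then
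$$\sum_{\lceil a\rceil<q\le\lfloor b\rfloor}\frac1{ed\mu^l_q}\ge\ell.$$
Iterating downwards from $q=\lfloor b\rfloor$ gives $F\le e^{-a}$ on $V$. Finally choose $m\ge l$ with $e^pW^l_p\le CW^m_p$. $\square$

In the quasianalytic case, letting $b\to\infty$ and then $a\to\infty$ gives the *identity theorem*: if $f\in\mathcal E_l(V)$ vanishes on $U$, then it vanishes on $V$.

**Lemma 4.2.** *Let $G$ be a component of $\Omega$ that meets $V_1$, and let $M\ge1$. There are $x_0\in V_{M+1}\cap G$, an index $m$, constants $C,\lambda\ge1$ and functions $f_s\in X$, $s\ge0$, with*
$$
\|f_s\|_{M,m}\le C,\qquad\|f_s\|_{M+1,m}\le Ce^{\lambda s},\qquad f_s(x_0)=e^{2s}.
$$

*Proof.* The closure of $V_M\cap G$ is a compact subset of $V_{M+1}\cap G$. So the latter set contains a point $x_0$ whose first coordinate exceeds the supremum of the first coordinate on $V_M\cap G$. Choose a real affine function $\tau$ with $\tau\le-1$ on $V_M\cap G$ and $\tau(x_0)=2$.

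Let $f_s=e^{s\tau}$ on $G$ and $f_s=0$ on $\Omega\setminus G$. For a constant $L$ we have, on $G$,
$$|\partial^\alpha f_s|\le(Ls)^{|\alpha|}e^{s\tau}\le L^{|\alpha|}|\alpha|!\,e^{s(\tau+1)}.$$
Now use (W1) and (W2). $\square$

By (2.5), Theorem A is a special case of the following result.

**Theorem 4.3.** *$X$ has $(P\Omega_\varphi)$ if and only if $\sup_{a\ge1}\Phi_l(a,\varphi(a))<\infty$ for some $l$.*

*Proof.* Sufficiency is Corollary 3.4. It even allows $M=N+1$, with $n,k,C$ independent of $K$.

Conversely, assume $(P\Omega_\varphi)$. Take $N=1$, the corresponding $M$, then $K=M+1$ and the corresponding $n$. Take $G,x_0,m,\lambda,f_s$ as in Lemma 4.2, and then $k$ corresponding to $m$. The constants $C$ below do not depend on $a\ge1$ or $t\ge0$.

The set $e^{-\varphi(a)}B_{1,n}+e^aB_{K,k}|_{V_1}$ is absolutely convex and compact in $X_1$. So by $(P\Omega_\varphi)$ and the bipolar theorem, there is $h\in X_K$ with
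$$
\|h\|_{K,k}\le Ce^a,\qquad\|f_{a+t}-h\|_{1,n}\le Ce^{-\varphi(a)}.
$$
Put $l=\max\{n,m,k\}$ and $a'=\lambda(a+t)$. Then $\|f_{a+t}-h\|_{K,l}\le Ce^{a'}$.

Let $A_0$ be given by Lemma 4.1 for $V_1\cap G\subseteq V_K\cap G$, and suppose that
$$
\Phi_l(a,\varphi(a))\ge A_0+\log(\lambda(1+t)).\tag{4.1}
$$
By (2.2), $\Phi_l(a,a')\le\log(\lambda(1+t))$. Hence $a'\le\varphi(a)$ and $\Phi_l(a',\varphi(a))\ge A_0$. Lemma 4.1 then gives $|f_{a+t}(x_0)-h(x_0)|\le C$, so that
$$e^{2(a+t)}\le Ce^a.$$
For a sufficiently large fixed $t$, this is false for every $a\ge1$. With that $t$, (4.1) fails for all $a\ge1$. $\square$

## 5. The dual interpolation estimate

**Theorem 5.1.** *$X$ satisfies (DIE) if and only if*
$$
\exists n\ \forall m\ \exists\theta\in(0,1)\ \exists k,C:\qquad\theta\omega_n+(1-\theta)\omega_k\le\omega_m+C.\tag{5.1}
$$

*Proof. Sufficiency.* The inequality in (5.1) persists when $n$ or $k$ is increased. Once $k\ge n$, it also persists when $\theta$ is decreased.

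Given $N$, take $M=N+1$ and an index $n\ge n(N)$ as in (5.1). Fix $K\ge M$ and $m$. By Theorem 3.1 with $a=b=0$, there is $m'$ such that every $f\in B_{M,m}$ has an approximant $h$ with
$$\|f-h\|_{N,n}\le C,\qquad|\hat h(\xi)|\le C(1+|\xi|)^{-d-1}e^{-\omega_{m'}(|\xi|)}.$$
Apply (5.1) to $m'$ to get an exponent $\theta_0\le1/2$. Fix $\theta<\theta_0$ and let $k$ be large. For $u\in X_N'$ put $x=\|u\|^*_{N,n}$ and $y=\|u\|^*_{K,k}$. Then
$$
|u(\varepsilon_\xi)|\le\min\{xe^{\omega_n(|\xi|)},\ ye^{\omega_k(|\xi|)}\}\le Cx^\theta y^{1-\theta}e^{\omega_{m'}(|\xi|)}.
$$
The map $\xi\mapsto\varepsilon_\xi$ is continuous into the Banach space $X_N\cap\mathcal E_{m'}(V_N)$, and the Fourier integral for $h$ converges absolutely there. So $|u(h)|\le Cx^\theta y^{1-\theta}$, and
$$\|u\|^*_{M,m}\le C(x+x^\theta y^{1-\theta}).$$
This proves the required inequality when $x\le y$.

Suppose $x>y$. By (2.2), $\Phi_1(\theta s,(1-\theta)s)\le\log(1/\theta)$ for all $s>0$. For large $k$, (3.4) therefore gives
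$$\|u\|^*_{M,m}\le C(e^{-(1-\theta)s}x+e^{\theta s}y)\qquad(s>0).$$
Take $s=\log(x/y)$, or let $s\to\infty$ if $y=0$.

*Necessity.* In (DIE) take $N=1$ and $K=M$, and let $n$ be the resulting index. For $m\ge n$ we obtain $\theta,k,C$. Apply Lemma 3.2 to a ball $V\Subset V'=V_1$.

For $t>0$, put $p=\nu_n(t)$ and $q=\nu_k(t)$. Let $\chi$ be the cut-off function for the list with $p$ entries $2p$ and $q$ entries $2q$. Choose $\xi$ with $|\xi|=L_1t$, and set $u(f)=\widehat{\chi f}(\xi)$. Lemma 3.2(ii) gives
$$\|u\|^*_{1,n}\le Ce^{-\omega_n(t)},\qquad\|u\|^*_{K,k}\le Ce^{-\omega_k(t)}.$$
Testing on $\varepsilon_\xi$ gives $\|u\|^*_{M,m}\ge\operatorname{vol}(V)e^{-\omega_m(L_1t)}$. Therefore
$$\theta\omega_n(t)+(1-\theta)\omega_k(t)\le\omega_m(L_1t)+C.$$
Since $L_1$ does not depend on $m$, (2.1) yields (5.1). $\square$

For a weight function, (2.4) and $\log t=o(\omega(t))$ give
$$
\tfrac1{4m}\omega_1(t)+\omega_{4m}(t)\le\tfrac1{2m}\omega(t/H)\le\omega_m(t)+C.
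$$
So (5.1) holds, and we recover the main theorem of [D].

*Proof of Theorem B.* Let $\nu(t)=\#\{j:\mu_j\le t\}$, so that $\omega_{\mathbf M}(t)=\int_0^t\nu(r)\,dr/r$. Write the inequality in (5.1) as
$$\theta(\omega_n-\omega_m)\le(1-\theta)(\omega_m-\omega_k)+C,$$
and put $s=t/(mH)$.

If (5.1) holds, take $m=4n$ and $k\ge m$. This gives $\theta\nu(2s)\log2\le\nu(s)\log(k/m)+C$, hence
$$\nu(2s)=O(\nu(s))\qquad(s\to\infty).\tag{5.2}$$
Conversely, (5.2) implies (5.1) with $n=1$ and $k=2m$, because
$$\omega_1(t)-\omega_m(t)\le\nu(ms)\log m,\qquad\omega_m(t)-\omega_{2m}(t)\ge\nu(s/2)\log2.$$

It remains to compare (5.2) with the condition on $(\mu_p)$. If $\mu_{Qp}\ge2\mu_p$ for large $p$, then taking $p=\nu(s)+1$ gives $\nu(2s)<Q(\nu(s)+1)$ for large $s$. Conversely, suppose $\nu(2s)\le Q\nu(s)$ for large $s$. For large $s<\mu_p$ we get $\nu(2s)<Qp$, that is, $\mu_{Qp}>2s$. Now let $s\uparrow\mu_p$.

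For the example, set $\mu_p=r\,(r!)^2$ if $(r!)^2\le p\le r\,(r!)^2$ for some $r\in\mathbb N$, and $\mu_p=p$ otherwise. This sequence is non-decreasing and $p\le\mu_p\le p^2$. So $M_p=\mu_1\cdots\mu_p$ is a weight sequence. The $r$-th block contributes at least $1-1/r$ to $\sum1/\mu_p$, so the class is quasianalytic. But $\mu_{Qp}=\mu_p$ for $p=(r!)^2$ and $r\ge Q$. $\square$

## 6. Proof of Theorem C

From now on $(W^n)$ is quasianalytic. The proof applies to every such scale.

### 6.1. Complemented Fréchet subspaces

Suppose that $\Omega$ has finitely many components, and choose $V_1$ to meet all of them. Let $P$ be a continuous projection on $X$ whose range $E$ is a Fréchet space.

By Grothendieck's factorization theorem, each restriction map $E\to Y_N$ factors continuously through some $\mathcal E_{l_N}(V_N)$. So the seminorms $|f|_N=\|f\|_{N,l_N}$ define the topology of $E$. The seminorm $f\mapsto|Pf|_N$ is continuous on $X$, so it is dominated by a continuous seminorm of some $X_{N'}$. Thus
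$$
|Pf|_N\le C_{N,m}\|f\|_{N',m}\qquad\text{for all }m\text{ and all }f\in X.\tag{6.1}
$$
Put $M=1'+1$. We show that every $|\cdot|_N$ is dominated on $E$ by $|\cdot|_M$. Then $E$ is normable and nuclear, hence finite-dimensional.

Fix $N$, and put $K=N'$ and $l=\max\{l_1,l_K\}$. Take $A_0$ and $m\ge l$ from Lemma 4.1 for $V_1\subseteq V_K$. By quasianalyticity we can define $b_j$, $j\ge0$, by $\Phi_l(0,b_j)=jA_0$. By (2.2), $b_j\ge j$ and $b_{j+1}\ge2b_j$.

Let $f\in E$ with $|f|_M\le1$. Apply Theorem 3.1 to $V_{1'}\Subset V_M$, with $A=3A_0$ and $(a,b)=(b_j,b_{j+3})$. Call the approximant $h_j$, and put $w_j=P(h_j|_\Omega)$. By (3.1), (6.1) and $Pf=f$,
$$
\|f-w_j\|_{1,l}\le Ce^{-b_{j+3}},\qquad\|w_j\|_{K,l}\le Ce^{b_j},
$$
with $C$ independent of $f$ and $j$. Lemma 4.1 with $(a,b)=(b_{j+2},b_{j+3})$ gives
$$
\|w_{j+1}-w_j\|_{K,m}\le Ce^{b_{j+1}-b_{j+2}}\le Ce^{-j}.
$$
So $(w_j)$ converges in $\mathcal E_m(V_K)$ to a function of norm at most $C$. The limit equals $f$ on $V_1$, hence on $V_K$ by the identity theorem. By (6.1), $|f|_N\le C\|f\|_{K,m}\le C$. This proves Theorem C(2). $\square$

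### 6.2. Equicontinuous families of rank-one projections

Let $g_i\in X$ and $u_i\in X'$ satisfy $u_i(g_i)=1$. Assume that the projections $P_if=u_i(f)g_i$ are equicontinuous.

**Lemma 6.1.** *For every $N$ there is $N^+>N$ such that $u_i\in X'_{N^+}$ whenever $g_i|_{V_N}\ne0$. Moreover, uniformly for these $i$, and with the convention $0\cdot\infty=0$,*
$$
\forall m\ \exists l,C:\qquad\|u_i\|^*_{N^+,m}\,\|g_i\|_{N,l}\le C.\tag{6.2}
$$

*Proof.* Let $p$ be a continuous seminorm on $X_N$. Then $f\mapsto\sup_ip(P_if)$ is continuous on $X$, so it is dominated by a continuous seminorm of some $X_J$. Let $J(p)$ be the least such $J$.

In a (DF)-space, for any sequence of continuous seminorms $p_r$ there is a continuous seminorm $p$ with $p_r\le C_rp$ for all $r$. Hence the numbers $J(p)$ are bounded. Let $N^+>N$ be an upper bound.

By density and completeness, the $P_i$ induce an equicontinuous family of maps $X_{N^+}\to X_N$. This gives the first assertion. The family maps $B_{N^+,m}$ into a bounded set, hence into some $CB_{N,l}$. This is (6.2). $\square$

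**Proposition 6.2.** *Suppose in addition that $V_1$ meets every component of $\Omega$. Then there is $M$ such that all $u_i$ lie in $X_M'$ and*
$$
\forall K\ge M\ \forall m\ \exists k,C\ \forall i:\qquad\|u_i\|^*_{M,m}\le C\|u_i\|^*_{K,k}.\tag{6.3}
$$

*Proof.* By the identity theorem, $g_i|_{V_1}\ne0$ for all $i$. So Lemma 6.1 applies to all $i$ and $N$. Put
$$N_1=1^+,\qquad N_2=N_1+1,\qquad N_3=N_2^+,\qquad M=N_3+1.$$
Suppose that (6.3) fails for some $K$ and $m_0$. Then there is a sequence of members of the family, which we denote by $(g_j,u_j)$, with
$$
\|u_j\|^*_{M,m_0}>j\,\|u_j\|^*_{K,j}.\tag{6.4}
$$

*Step 1: normalization.* Apply (3.4) with $N=N_3$ and $a=b=0$, and use (6.4) to absorb the last term. For large $j$ this gives
$$0<\|u_j\|^*_{M,m_0}\le C\|u_j\|^*_{N_3,n(N_3)}.$$
Discard the other $j$. Rescale $u_j$ and $g_j$, keeping $P_j$ fixed, so that $\|u_j\|^*_{N_3,n(N_3)}=1$. By (6.4), $\|u_j\|^*_{K,k}\to0$ for every $k$.

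Now (3.4) with arbitrary $a=b$ gives $\limsup_j\|u_j\|^*_{M,m}\le C_me^{-b}$. Hence
$$
\|u_j\|^*_{M,m}\to0\qquad\text{for every }m.\tag{6.5}
$$

*Step 2: an upper bound for $g_j$.* Put $b_j=\log^+\|u_j\|^*_{N_1,n(N_1)}$. By (6.2) for $N=N_2$ and for $N=1$, there is $l$ with
$$\|g_j\|_{N_2,l}\le C,\qquad\|g_j\|_{1,l}\le Ce^{-b_j}.$$
(If $b_j=0$, the second bound follows from the first.)

Take $A_0$ and $m$ from Lemma 4.1 for $V_1\subseteq V_{N_2}$ and this $l$. Let $a_j$ be the least number in $[0,b_j]$ with $\Phi_l(a_j,b_j)\le A_0$. Then either $a_j=0$ or $\Phi_l(a_j,b_j)=A_0$. In both cases Lemma 4.1 gives
$$\|g_j\|_{N_2,m}\le Ce^{-a_j}.$$

*Step 3: the matching bound for $u_j$.* By (2.2), $\Phi_l(a_j+t,b_j+t)\le A_0$ for all $t\ge0$. Apply (3.4) with $N=N_1$, and with $M$ in place of $K$. We get $k,C$, independent of $j$ and $t$, such that
$$
\|u_j\|^*_{N_2,m}\le C\big(e^{-t}+e^{a_j+t}\|u_j\|^*_{M,k}\big).
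$$
Multiplying the two bounds gives
$$
1=u_j(g_j)\le C\big(e^{-t}+e^t\|u_j\|^*_{M,k}\big).
$$
Let $j\to\infty$, using (6.5), and then let $t\to\infty$. This is a contradiction. $\square$

### 6.3. Non-existence of a basis

We use the Dynin–Mityagin theorem together with the Grothendieck–Pietsch criterion [P, §§10.1–10.2 and 6.1.2], in the following form. If $(g_i)$ is an equicontinuous basis of a complete nuclear space, then for every continuous seminorm $p$ there are a continuous seminorm $q$ and a summable sequence $(c_i)$ with $p(g_i)\le c_iq(g_i)$ for all $i$.

Let $\Omega$ be arbitrary. Suppose that $(g_i)$ is a Schauder basis of $X$, with coefficient functionals $u_i\in X'$. By Corollary 3.4, $X$ is barrelled. So the projections $P_if=u_i(f)g_i$ are equicontinuous.

Fix a component $G$ of $\Omega$ that meets $V_1$, and let $I=\{i:g_i|_G\ne0\}$. For $i\in I$ the identity theorem gives $g_i|_{V_1}\ne0$. Hence $u_i\in X'_{1^+}$, and (6.2) holds on $I$ for every $N$.

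Let $\Omega_0$ be the union of the finitely many components of $\Omega$ that meet $V_{1^+}$. For $i\in I$, the value $u_i(f)$ depends only on $f|_{\Omega_0}$. So the pairs $(g_i|_{\Omega_0},u_i)$, $i\in I$, define equicontinuous rank-one projections on the corresponding space over $\Omega_0$. Apply Proposition 6.2 there, with the exhaustion $(V_N\cap\Omega_0)_{N\ge1^+}$. The dual seminorms of $u_i$ are the same over $\Omega_0$ and over $\Omega$, because multiplication by $1_{\Omega_0}$ maps each $B_{N,n}$ into itself. Thus (6.3) holds for $i\in I$ and some $M$.

Take $x_0\in G$, $m$ and $f_s$ from Lemma 4.2 for this $M$. Choose $q$ and $(c_i)$ for the seminorm $p(f)=|f(x_0)|$. The seminorm $q$ is dominated by a continuous seminorm of some $X_K$ with $K\ge M$. Hence $q\le C_l\|\cdot\|_{K,l}$ for every $l$. By (6.3) for $K^+$, and then (6.2), there are $k$ and $l$ with
$$
\|u_i\|^*_{M,m}\,q(g_i)\le C\|u_i\|^*_{K^+,k}\,\|g_i\|_{K,l}\le C\qquad(i\in I).
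$$
Since $g_i(x_0)=0$ for $i\notin I$, we obtain for all $s\ge0$
$$
e^{2s}=f_s(x_0)\le\sum_{i\in I}|u_i(f_s)|\,p(g_i)\le\|f_s\|_{M,m}\sum_{i\in I}c_i\,\|u_i\|^*_{M,m}\,q(g_i)\le C.
$$
This is impossible for large $s$. Theorem C(1) follows. $\square$
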